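\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\title[A short proof of the intrinsic Stepanov theorem]{A short proof of the Stepanov theorem for intrinsic graphs in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

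\begin{document}

\begin{abstract}
We give an elementary proof of the Stepanov differentiability theorem for intrinsic graphs of any codimension in Heisenberg groups. The intrinsic Rademacher theorem is not used, and follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}

By Rademacher's theorem, a Lipschitz map between Euclidean spaces is differentiable almost everywhere. Stepanov \cite{Ste} showed that a pointwise bound suffices: an arbitrary map $f$ on an open set is differentiable at almost every point $a$ at which $|f(x)-f(a)|=O(|x-a|)$. The usual proofs reduce this statement to Rademacher's, through density points \cite{Fed} or through Lipschitz envelopes \cite{Mal}.

In the Heisenberg group $\He^n$, the role of Lipschitz graphs is played by the intrinsic Lipschitz graphs of Franchi, Serapioni and Serra Cassano \cite{FSSC06,FS}. Their almost everywhere differentiability was established in \cite{FSSC11} in codimension one, and by Vittone \cite{Vit} in every codimension $k\le n$. Vittone's proof is long and rests on Rumin's complex and on a theory of currents in $\He^n$. In general Carnot groups the statement is false \cite{JNGV}. Di Marco, Pinamonti, Vittone and Zambanini \cite{DPVZ} obtained the following analogue of Stepanov's theorem; the terminology is recalled in Section~\ref{sec:prel}.

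\begin{maintheorem}
Let $\W,\V$ be complementary subgroups of $\He^n$, let $A\subseteq\W$ be open and let $\phi:A\to\V$ be any function. Then $\phi$ is intrinsically differentiable at almost every point of the set $S_\phi$ where it is pointwise intrinsic Lipschitz.
\end{maintheorem}

When $\W$ is horizontal, the proof in \cite{DPVZ} quotes the Stepanov theorem for maps between Carnot groups \cite{Vod}. When $\V$ is horizontal, which is the main case, it combines Vittone's Rademacher and extension theorems, the Ahlfors regularity of intrinsic Lipschitz graphs and a characterization of differentiability by cones.

In this paper we prove both cases (Theorems \ref{thm:low} and \ref{thm:high}) without any of these results. We use only textbook facts about Euclidean and metric spaces. In particular, taking $S_\phi=A$, we obtain a short proof of \cite[Theorem 1.1]{Vit}.

The idea in the main case is to project the graph onto $\W$ not only along $\V$, but along all nearby horizontal subgroups. At almost every point, differentiation of measures shows that on a blow-up each of these projections has a constant Jacobian, which is the same for all blow-ups. To first order in the tilt, this is Burgers' equation with a constant source, and it forces the blow-ups to be linear. To second order, it leaves only finitely many linear maps to choose from.

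Several ingredients come from earlier work. The decomposition of $S_\phi$ is the classical one, as in \cite{Fed,DPVZ}. The plan of showing that blow-ups are planes, that only finitely many planes can occur, and that the rescalings cannot jump between them is that of \cite{Vit}; our Jacobians replace the currents used there. The link between intrinsic graphs and Burgers' equation is developed in \cite{ASCV,BCSC}, and Caravenna, Marconi and Pinamonti \cite{CMP} used it, with a differentiation theorem along the graph, to reprove the Rademacher theorem in $\He^1$. Projections of balls are studied in \cite{FS,AM}, and graphs of codimension one are viewed along nearby directions in \cite{CLY}. To our knowledge, the use of the Jacobians of tilted projections to prove differentiability is new.

\section{Notation and preliminary results}\label{sec:prel}

Let $\omega$ be the standard symplectic form on $\R^{2n}$. The group $\He^n$ is $\R^{2n}\times\R$ with the product, dilations and norm
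\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\omega(z,z')\big),\quad \delta_r(z,t)=(rz,r^2t),\quad \|(z,t)\|=\max\{|z|,2|t|^{1/2}\}.
\]
We call $z$ the horizontal part of $(z,t)$ and identify $z$ with $(z,0)$. The open balls of the distance $d(p,q)=\|p^{-1}q\|$ are denoted by $U(p,r)$. All left invariant homogeneous distances are equivalent, so the theorem does not depend on this choice.

Two nontrivial dilation invariant subgroups $\W,\V$ are \emph{complementary} if $\W\cap\V=\{0\}$ and $\W\V=\He^n$. One of them is then \emph{horizontal}, that is, a subspace of $\R^{2n}$ on which $\omega$ vanishes. The other is $H\times\R$, where $H$ is a linear complement of that subspace (see \cite{FSSC11}). Each $g\in\He^n$ factors uniquely as $g=g_\W g_\V$, and we put $\pi(g)=g_\W$. The map $\pi$ is polynomial and commutes with dilations, and its fibres are the left cosets of $\V$. Lebesgue measure on $\W$ is denoted by $\lambda$.

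\begin{definition}
Let $A\subseteq\W$ be open and $\phi:A\to\V$. The \emph{intrinsic graph} of $\phi$ is the image of $\Phi(w)=w\phi(w)$. A point $\bar w\in A$ belongs to $S_\phi$ if there is $\beta>0$ such that $g=\Phi(\bar w)^{-1}\Phi(w)$ satisfies $\|g_\W\|>\beta\|g_\V\|$ for all $w\ne\bar w$ near $\bar w$.
\end{definition}

\begin{definition}
A map $\ell:\W\to\V$ is \emph{intrinsic linear} if its graph is a dilation invariant subgroup. Let $\phi_{\bar w}$ be the map whose graph is $\Phi(\bar w)^{-1}\Phi(A)$. Then $\phi$ is \emph{intrinsically differentiable} at $\bar w$ if $d(\phi_{\bar w}(w),\ell(w))=o(\|w\|)$ as $w\to0$ for some intrinsic linear $\ell$.
\end{definition}

Given $L\in\N$ and a closed Euclidean ball $R\subset A$ with rational centre and radius, set
\[
\cC=\{g:\|g\|\le L\|\pi(g)\|\},\qquad K=\{p:\|p\|\le L,\ \pi(p)\in R,\ p^{-1}\Phi(R)\subseteq\cC\},\qquad E=\pi(K).
\]
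Since $\cC$ is closed, $K$ and $E$ are compact. If $p\in K$, then $p^{-1}\Phi(\pi(p))\in\cC\cap\V=\{0\}$, so $K=\Phi(E)$ and $\pi:K\to E$ is a homeomorphism. Every point of $S_\phi$ lies in $E\cap\inte R$ for one of the countably many pairs $(L,R)$: take $R$ small and $L\ge\max\{1+1/\beta,\|\Phi(\bar w)\|\}$. \emph{From now on we fix $L$ and $R$; it suffices to prove differentiability almost everywhere on $E\cap\inte R$.}

Let $\bar w\in E\cap\inte R$ and $\bar p=\Phi(\bar w)$. The map $\tau_r(q)=\delta_{1/r}(\bar p^{-1}q)$ permutes the left cosets of $\V$. Hence $\alpha_r=\pi\circ\tau_r|_\W$ is a homeomorphism of $\W$, with inverse $w\mapsto\pi(\bar p\,\delta_rw)$, and $\tau_r$ maps the graph of $\phi$ to the graph of
\[
\phi_r=\delta_{1/r}\circ\phi_{\bar w}\circ\delta_r .
\]
We write $\Phi_r(w)=w\phi_r(w)$, so that $\Phi_r\circ\alpha_r=\tau_r\circ\Phi$, and we put $E_r=\alpha_r(E)$ and $R_r=\alpha_r(R)$. Then $0\in E_r$, $\Phi_r(0)=0$, the set $R_r$ contains any given compact set when $r$ is small, and
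\begin{equation}\label{eq:cone}
\Phi_r(e)^{-1}\Phi_r(w)\in\cC\qquad\text{for all }e\in E_r,\ w\in R_r.
\end{equation}
A \emph{blow-up} of $\phi$ at $\bar w$ is a locally uniform limit $\psi:\W\to\V$ of a sequence $\phi_{r_j}$ with $r_j\to0$. We write $\Psi(w)=w\psi(w)$.

\begin{lemma}\label{lem:compact}
Assume that
\begin{equation}\label{eq:dense}
\lim_{r\to0}\lambda(F\setminus E_r)=0\qquad\text{for every compact }F\subset\W.
\end{equation}
Then every sequence $r_j\to0$ has a subsequence along which $\phi_{r_j}$ converges to a blow-up. Every blow-up $\psi$ is continuous, vanishes at $0$ and satisfies $\Psi(w)^{-1}\Psi(w')\in\cC$ for all $w,w'\in\W$. If there is only one blow-up and it is intrinsic linear, then $\phi$ is intrinsically differentiable at $\bar w$.
\end{lemma}

\begin{proof}
We work in a fixed bounded subset of $\W$, with $r$ small. Taking $e=0$ in \eqref{eq:cone} gives $\|\Phi_r(w)\|\le L\|w\|$. For $e\in E_r$, the polynomial map $w\mapsto\pi(\Phi_r(e)^{-1}w)$ therefore has bounded coefficients, and it vanishes at $e$. By \eqref{eq:cone},
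\[
d(\Phi_r(e),\Phi_r(w))\le L\|\pi(\Phi_r(e)^{-1}w)\|\le C|w-e|^{1/2},
\]
where $|\cdot|$ is the Euclidean norm. By \eqref{eq:dense}, the distance from $w$ to $E_r$ tends to $0$ uniformly. Thus $d(\Phi_r(w),\Phi_r(w'))\le C|w-w'|^{1/2}+o(1)$ uniformly as $r\to0$, and the diagonal argument of Arzel\`a--Ascoli gives a subsequence converging locally uniformly to a continuous limit. Approximating $w$ by points of $E_{r_j}$, we can pass to the limit in \eqref{eq:cone}.

If $\ell$ is the only blow-up, then $\phi_r\to\ell$ locally uniformly. If $\ell$ is intrinsic linear, it commutes with dilations, so $d(\phi_{\bar w}(\delta_rw),\ell(\delta_rw))=r\,d(\phi_r(w),\ell(w))=o(r)$ uniformly for $\|w\|=1$.
\end{proof}

The next lemma is a known consequence of the theory of characteristics for continuous solutions of balance laws \cite{Daf}. We include a proof by the classical calibration argument.

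\begin{lemma}\label{lem:burgers}
Let $\kappa\in\R$ and let $u\in C(\R^2)$ solve $\partial_yu+\partial_t(u^2/2)=\kappa$ in the sense of distributions. Then $u(y,t)=u(0,0)+\kappa y$.
\end{lemma}

\begin{proof}
The continuous form $(\kappa t-u^2/2)\,dy+u\,dt$ is closed, so it equals $dh$ for some $h\in C^1(\R^2)$. For every $\gamma\in C^1([a,b])$ the chain rule gives
\[
\int_a^b\big(\tfrac12\dot\gamma^2+\kappa\gamma\big)\,dy=h(b,\gamma(b))-h(a,\gamma(a))+\tfrac12\int_a^b\big(\dot\gamma-u(y,\gamma)\big)^2\,dy.
\]
Hence a solution of $\dot\gamma=u(y,\gamma)$ minimizes the left-hand side among curves with the same endpoints, and so $\ddot\gamma=\kappa$. By Peano's theorem a maximal solution passes through each point; being a polynomial, it is defined on all of $\R$. Two such solutions differ by an affine function. This function is constant, since otherwise they would meet with different slopes, whereas both slopes equal $u$ at the meeting point. Therefore $u(y,\gamma(y))-\kappa y=\dot\gamma(y)-\kappa y$ is the same constant for all solutions.
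\end{proof}

\section{Proof of the Stepanov theorem}

We begin with the easier case, in which the domain is horizontal.

\begin{theorem}\label{thm:low}
Let $\W,\V$ be complementary subgroups of $\He^n$ with $\W$ horizontal, let $A\subseteq\W$ be open and let $\phi:A\to\V$. Then $\phi$ is intrinsically differentiable almost everywhere on $S_\phi$.
\end{theorem}

\begin{proof}
Here $\pi(z,t)$ is a linear function of $z$. So $\alpha_r(w)=(w-\bar w)/r$, and $d(\Phi(e),\Phi(e'))\le L|e-e'|$ on $E$. Extend the horizontal part of $\Phi|_E$ to a Lipschitz map $\xi:\W\to\R^{2n}$. By the theorems of Lebesgue and Rademacher, almost every $\bar w\in E\cap\inte R$ is a density point of $E$ at which $\xi$ has a differential $\Lambda$. At such a point \eqref{eq:dense} holds.

For $w\in E_r$, the horizontal part of $\Phi_r(w)$ is $(\xi(\bar w+rw)-\xi(\bar w))/r$. Thus every blow-up has the form $\Psi(w)=(\Lambda w,h(w))$ with $h(0)=0$. The condition $\Psi(w)^{-1}\Psi(w+a)\in\cC$ gives
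\[
\big|h(w+a)-h(w)-\tfrac12\omega(\Lambda w,\Lambda a)\big|\le L^2|a|^2/4 .
\]
So $h$ is differentiable, with $dh_w(a)=\frac12\omega(\Lambda w,\Lambda a)$. Its radial derivative vanishes, hence $h\equiv0$, and then $\omega(\Lambda w,\Lambda a)\equiv0$. The blow-up is therefore unique, and its graph $\Lambda(\W)$ is a horizontal subgroup. Lemma \ref{lem:compact} concludes the proof.
\end{proof}

From now on $\V$ is horizontal and $\W=H\times\R$. We put $m=\dim H+2$. Note that a vector of $\V$ which is $\omega$-orthogonal to $H$ is $\omega$-orthogonal to all of $\R^{2n}$, and hence is zero.

Let $B:\V\to H$ be a linear map such that $\omega$ vanishes on $\V_B=\{v+Bv:v\in\V\}$. Then $\W$ and $\V_B$ are complementary, and the corresponding projection onto $\W$ is
\begin{equation}\label{eq:piB}
\pi_B(wv)=wv(v+Bv)^{-1}=w\,\big(-Bv,\,-\tfrac12\omega(v,Bv)\big),\qquad w\in\W,\ v\in\V.
\end{equation}
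Since $|v|\le C\|wv\|$, there is $\ve_0>0$ such that $d(\pi(g),\pi_B(g))\le\|g\|/(2L)$ for all $g$ whenever $|B|\le\ve_0$. We call such maps $B$ \emph{admissible}. For them, the triangle inequality gives
\begin{equation}\label{eq:proper}
\|\pi(g)\|\le2\|\pi_B(g)\|\qquad\text{for all }g\in\cC.
\end{equation}
In particular $\cC\cap\V_B=\{0\}$.

We now adapt the standard proof of Lebesgue's differentiation theorem. We use the $5r$-covering lemma \cite[Theorem 1.2]{Hei}: in a separable metric space, a family of balls with bounded radii has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.

\begin{lemma}\label{lem:diff}
Let $B$ be admissible. For almost every $\bar w\in E\cap\inte R$ there is a number $c_B$, with $c_0=1$, such that
\begin{equation}\label{eq:limit}
\lim_{r\to0}\int_{E_r}\zeta(\pi_B\Phi_r(w))\,d\lambda(w)=c_B\int_\W\zeta\,d\lambda\qquad\text{for all }\zeta\in C_c(\W).
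\end{equation}
\end{lemma}

\begin{proof}
Let $\mu=\Phi_\#(\lambda|_E)$, a finite measure on $K$, and let $D(p,r)=\pi_B(U(p,r))$. If $p=w_0v$ with $w_0\in\W$ and $v\in\V_B$, then $\pi_B(p\,(z,t))=w_0\,(z,t+\omega(v,z))$ for $(z,t)\in\W$. Hence $w\mapsto\pi_B(p\,\delta_rw)$ is an affine bijection of $\W$ with Jacobian $r^m$. It maps $D(0,1)$ onto $D(p,r)$, so $\lambda(D(p,r))=cr^m$ with $c>0$. The case $B=0$ shows that $\mu(U(p,r))\le Cr^m$.

The compact set $\{g\in\cC:\|g\|=1\}$ does not meet $\V_B$. By dilation, there is $\eta>0$ such that $a^{-1}gb\notin\V_B$ whenever $g\in\cC\setminus\{0\}$ and $\|a\|,\|b\|\le\eta\|g\|$. Suppose that $p,p'\in K$ and that $D(p,r)$ meets $D(p',r')$. Then $a^{-1}(p^{-1}p')b\in\V_B$ with $\|a\|<r$ and $\|b\|<r'$. As $p^{-1}p'\in\cC$, we get $\eta\,d(p,p')<\max\{r,r'\}$, so $U(p,r/\eta)$ meets $U(p',r'/\eta)$.

For $f\in L^1(\W)$ and $p\in K$, put $f^*(p)=\sup_{0<r<1}r^{-m}\int_{D(p,r)}|f|\,d\lambda$. For each $p$ with $f^*(p)>s$, choose a radius $r$ witnessing this, and apply the covering lemma to the balls $U(p,r/\eta)$. The selected sets $D(p_i,r_i)$ are disjoint by the previous paragraph. Therefore, regarding $\mu$ as an outer measure,
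\begin{equation}\label{eq:weak}
\mu\{f^*>s\}\le\sum_i\mu(U(p_i,5r_i/\eta))\le C\sum_ir_i^m\le\frac Cs\|f\|_{L^1}.
\end{equation}
If $f$ is the indicator of an open set $O$ of finite measure, then $f^*\ge c$ on $K\cap\pi_B^{-1}(O)$, so $\mu(\pi_B^{-1}(O))\le C\lambda(O)$. Thus $(\pi_B)_\#\mu=\rho\lambda$ for a bounded integrable Borel function $\rho$. When $B=0$ we take $\rho=\mathbf 1_E$. For any $f\in C_c(\W)$ and $p\in K$,
\[
\limsup_{r\to0}\,r^{-m}\int_{D(p,r)}|\rho-\rho(\pi_Bp)|\,d\lambda\le(\rho-f)^*(p)+c\,|\rho-f|(\pi_Bp).
\]
By \eqref{eq:weak} and Chebyshev's inequality, the right-hand side exceeds $s$ on a set of $\mu$-measure at most $C\|\rho-f\|_{L^1}/s$, which can be made arbitrarily small. So the left-hand side vanishes at $\bar p=\Phi(\bar w)$ for almost every $\bar w\in E$. Equivalently, the functions $w\mapsto\rho(\pi_B(\bar p\,\delta_rw))$ converge in $L^1_{\rm loc}(\W)$ to the constant $c_B:=\rho(\pi_B\bar p)$.

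Finally, $\alpha_r$ has Jacobian $r^{-m}$ and $\pi_B\circ\tau_r=\pi_B\circ\tau_r\circ\pi_B$. The integral on the left of \eqref{eq:limit} therefore equals
\[
r^{-m}\int_K\zeta\circ\pi_B\circ\tau_r\,d\mu=r^{-m}\int_\W(\zeta\circ\pi_B\circ\tau_r)\,\rho\,d\lambda=\int_\W\zeta(w)\,\rho(\pi_B(\bar p\,\delta_rw))\,d\lambda(w),
\]
and \eqref{eq:limit} follows.
\end{proof}

\begin{theorem}\label{thm:high}
Let $\W,\V$ be complementary subgroups of $\He^n$ with $\V$ horizontal, let $A\subseteq\W$ be open and let $\phi:A\to\V$. Then $\phi$ is intrinsically differentiable almost everywhere on $S_\phi$.
\end{theorem}

\begin{proof}
Choose a countable dense set of admissible maps that contains $0$. Fix $\bar w\in E\cap\inte R$ at which \eqref{eq:limit} holds for every $B$ in this set; almost every point qualifies. For $B=0$, \eqref{eq:limit} says that $\int_{\W\setminus E_r}\zeta\,d\lambda\to0$, which gives \eqref{eq:dense}. By Lemma \ref{lem:compact}, we only have to show that the blow-up at $\bar w$ is intrinsic linear and unique.

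\medskip
\emph{Step 1: The projections of a blow-up have constant Jacobian.}

Let $\psi$ be a blow-up. By \eqref{eq:proper}, the integrands in \eqref{eq:limit} and \eqref{eq:jac} vanish outside a compact set that depends only on $\zeta$. Using \eqref{eq:dense}, we can thus pass to the limit and obtain
\begin{equation}\label{eq:jac}
\int_\W\zeta(\pi_B\Psi(w))\,d\lambda(w)=c_B\int_\W\zeta\,d\lambda\qquad\text{for all }\zeta\in C_c(\W).
\end{equation}
The left-hand side is continuous in $B$. Hence \eqref{eq:jac} extends to all admissible $B$, with constants $c_B$ that \emph{do not depend on the blow-up $\psi$}.

\medskip
\emph{Step 2: Every blow-up is intrinsic linear.}

For $e\in H$ and $s\in\R$, the map $\sigma_{e,s}(z)=z+s\,\omega(z,e)e$ preserves $\omega$. So $Bv=s\,\omega(v,e)e$ is admissible for small $s$. Writing $u_e=\omega(\psi,e)$, formula \eqref{eq:piB} becomes
\[
\pi_B\Psi(w)=w\,\big(-s\,u_e(w)\,e,\ -\tfrac12s\,u_e(w)^2\big).
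\]
Take $\zeta\in C_c^\infty(\W)$ and let $Z_e\zeta(w)=\frac{d}{dy}\zeta(w\,(ye,0))|_{y=0}$. The left-hand side of \eqref{eq:jac} is smooth in $s$, hence so is $c_B$. Differentiating at $s=0$ we find
\begin{equation}\label{eq:weakburgers}
-\int_\W\big(u_e\,Z_e\zeta+\tfrac12u_e^2\,\partial_t\zeta\big)\,d\lambda=\kappa(e)\int_\W\zeta\,d\lambda,
\end{equation}
where $\kappa(e)$ does not depend on $\zeta$. Since $u_e$ and $Z_e$ are linear in $e$, the function $\kappa$ is a quadratic form on $H$.

For $e\ne0$, use the coordinates $(a,y,t)\mapsto(a,0)(ye,t)$ on $\W$, where $a$ ranges over a complement of $\R e$ in $H$. They have constant Jacobian, and in them $Z_e=\partial_y$. Testing \eqref{eq:weakburgers} with products $\zeta_1(a)\zeta_2(y,t)$ and using the continuity of $u_e$, we see that $u_e$ satisfies the equation of Lemma \ref{lem:burgers} for each fixed $a$. Therefore
\[
\omega\big(\psi(w\,(ye,t))-\psi(w),\,e\big)=\kappa(e)\,y\qquad\text{for all }w\in\W,\ e\in H,\ y,t\in\R.
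\]
The choice $y=0$ shows that $\psi(z,t)=M(z)$ does not depend on $t$. The choice $y=1$ then gives $\omega(M(z)-M(z'),z-z')=\kappa(z-z')$ for all $z,z'\in H$. Since $M(0)=0$, we have $\omega(M(z),z)=\kappa(z)$, and expanding yields
\[
\omega(M(z),z')=\kappa(z)+\kappa(z')-\kappa(z-z')-\omega(M(z'),z).
\]
For each $z'$ the right-hand side is linear in $z$, so $M:H\to\V$ is linear. The graph of $\psi$ is $\{z+Mz:z\in H\}\times\R$, which is a dilation invariant subgroup.

\medskip
\emph{Step 3: There are only finitely many blow-ups.}

For a blow-up $M$, the map $\pi_B\Psi$ has the form $(z,t)\mapsto(z-BMz,\,t+q(z))$ with $q$ quadratic. By \eqref{eq:jac}, $\det(I-BM)=1/c_B$ for small admissible $B$. Given $e,f\in H$ and $s$ small, we apply this to the admissible map
\[
Bv=\sigma_{e,s}\sigma_{f,s}v-v=s\big(\omega(v,e)+s\,\omega(f,e)\,\omega(v,f)\big)e+s\,\omega(v,f)f.
\]
Put $b(z,z')=\omega(Mz,z')$. As $BM$ takes values in the span of $e$ and $f$, the determinant reduces to a $2\times2$ one:
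\[
\det(I-BM)=\big(1-s\,b(e,e)\big)\big(1-s\,b(f,f)\big)-s^2\,b(e,f)\big(b(f,e)+\omega(f,e)\big).
\]
This polynomial in $s$ is the same for all blow-ups. Taking $f=0$, we see that $b(e,e)$ does not depend on the blow-up, and by polarization neither does $b(e,f)+b(f,e)$. Thus both the sum and the product of the numbers $b(e,f)$ and $b(f,e)+\omega(f,e)$ are prescribed, and $b(e,f)$ can take at most two values. Since $M$ is determined by the values $b(e,f)$ for $e,f$ in a basis of $H$, the set $\cM$ of blow-ups is finite.

\medskip
\emph{Step 4: The blow-up is unique.}

Write $|\psi|_*=\sup_{\|w\|\le1}|\psi(w)|$, and choose $\ve>0$ such that distinct elements of $\cM$ are more than $3\ve$ apart in this norm. By Lemma \ref{lem:compact}, there is $r_0>0$ such that for each $r\le r_0$ some $\psi_r\in\cM$ satisfies $|\phi_r-\psi_r|_*<\ve$. For $\theta\in[\frac12,1]$ we have
\[
\phi_{\theta r}-\psi_r=\theta^{-1}(\phi_r-\psi_r)\circ\delta_\theta .
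\]
So $|\phi_{\theta r}-\psi_r|_*<2\ve$, and therefore $\psi_{\theta r}=\psi_r$. It follows that $\psi_r=\psi_{r_0}$ for all $r\le r_0$. Every blow-up is then within $\ve$ of $\psi_{r_0}$, and so equals it.
\end{proof}

\begin{remark}
A reader who grants Vittone's theorems, as \cite{DPVZ} does, needs only Lemma \ref{lem:compact} and the case $B=0$ of Lemma \ref{lem:diff}. Indeed, $\phi|_E$ is intrinsic Lipschitz, so by \cite[Theorems 1.1 and 1.5]{Vit} it has an extension $\tilde\phi:\W\to\V$ that is intrinsically differentiable almost everywhere. At a point of differentiability of $\tilde\phi$ where \eqref{eq:dense} holds, the rescalings of $\phi$ and $\tilde\phi$ agree on $E_r$. Hence every blow-up of $\phi$ equals the differential of $\tilde\phi$, and Lemma \ref{lem:compact} applies.
\end{remark}

\end{document}
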